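# The complexity of geodesic distance on Stiefel and flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when shortest geodesics can be computed on the Stiefel manifolds $\mathrm{St}(n,p)$, $n\ge 2p$, for the standard one-parameter family of metrics. For $\beta\ge1$, which includes the Euclidean metric, the distance and a globally shortest geodesic can be approximated in polynomial time, and the cut time of every geodesic is explicit. For every $\beta<1$, which includes the canonical metric, computing the distance is NP-hard. It is also NP-hard on all families of flag manifolds that are not close to Grassmannians, already for flags of two subspaces. Finally, we prove the conjectured value $0.91326\ldots\pi$ of the injectivity radius of the canonical Stiefel metric.

## 1. Introduction

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. For $1\le p<n$, the Stiefel manifold $\mathrm{St}(n,p)=\{U\in\mathbb R^{n\times p}:U^TU=I\}$ carries the metrics of Hüper, Markina and Silva Leite [HML],
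$$\|\Delta\|_\beta^2=\|\Delta\|^2+(\beta-1)\|U^T\Delta\|^2,\qquad \beta>0,$$
with geodesic distance $d_\beta$. The Euclidean and canonical metrics of Edelman, Arias and Smith [EAS] are $\beta=1$ and $\beta=\frac12$.

The flag manifold of type $m=(m_1,\dots,m_{d+1})$, where $\sum m_i=n$, is $O(n)/\mathcal H_m$ with $\mathcal H_m=\prod O(m_i)$. We use the metric of Ye, Wong and Lim [YWL]. Its geodesics are $[Qe^{tX}]$, with squared speed $\frac12\|X\|^2$, where $X$ lies in the space $\mathfrak m$ of skew matrices with zero diagonal blocks.

### Previous results

The papers [EAS, YWL] give formulas for the geodesic with a given initial velocity. Averaging and interpolating data require the inverse map, the Riemannian logarithm, which gives a *shortest* geodesic between two points. On Grassmannians this is a singular value decomposition.

**Flag manifolds.** A distance formula is stated in [YWL, Proposition 4.8], but its value depends on the representatives of the two flags. It must be minimized over representatives, which is the alignment problem of Szwagier and Pennec [SP]. The algorithms of [MKP, N, SP] have no guarantee of global optimality.

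**Stiefel manifolds.** There are many local algorithms, including [Z, ZH, N, MZM]. Mataigne, Absil and Miolane [MAM] note that no method was known that provably always returns a shortest geodesic. Wang and Lim [WL] recently proved that the canonical distance and logarithm have no closed form. That result does not address computability in polynomial time. The hardness results [LLY, LLT] concern optimizing an objective given as input, not the distance itself.

**Injectivity radius.** It is known for $\beta\in(0,\frac13]\cup[\frac23,1]$ [ZS, SMAZ]. For the canonical metric it was known to lie between $0.894\pi$ and $0.914\pi$ (see [MAM]). The upper bound is from [AM, SZ], and Absil and Mataigne [AM] conjectured that it is sharp.

### New results

We use the Turing model. Input points are rational matrices with exactly orthonormal columns.

**Theorem 1 (Stiefel dichotomy).** *Fix a rational $\beta>0$, and consider inputs $U,V\in\mathrm{St}(n,p)$ with $n\ge2p$.*

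*(a) If $\beta\ge1$, a deterministic algorithm finds a tangent vector $\Delta$ at $U$ with*
$$\|\mathrm{Exp}_U\Delta-V\|\le\varepsilon,\qquad \big|\,\|\Delta\|_\beta-d_\beta(U,V)\big|\le\varepsilon,$$
*in time polynomial in the input length and $\log(1/\varepsilon)$.*

*(b) If $\beta<1$, there is a constant $C$ such that approximating $d_\beta(U,V)$ within $n^{-C}$ is NP-hard, already for $n=2p$.*

**Theorem 2 (cut locus).** *Let $\beta\ge1$ and let $\Delta\ne0$ be tangent at $U$. Put $A=U^T\Delta$, $H=\Delta-UA$ and $P=H^TH$. Let $\Psi(t)\in\mathbb R^{p\times p}$ solve*
$$\Psi''=2\beta\Psi'A-\Psi P,\qquad \Psi(0)=0,\quad\Psi'(0)=I,\tag{1}$$
*and let $\tau_*$ be the first positive zero of $\det\Psi$. For every $\tau<\tau_*$, the curve $\mathrm{Exp}_U(t\Delta)$, $0\le t\le\tau$, is the unique shortest geodesic between its endpoints.*

*If $n\ge2p$, the cut time is exactly $\tau_*$. In particular, two frames whose column spaces intersect trivially are joined by a unique shortest geodesic.*

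For a flag type $m$, let $e(m)$ be $n$ minus the sum of the two largest $m_i$. It vanishes exactly for Grassmannians.

**Theorem 3 (flag manifolds).** *Fix $\eta>0$.*

*(a) For all large $n$, let $m(n)$ be a type in $\mathbb R^n$, computable in time polynomial in $n$, with $e(m(n))\ge n^\eta$. For some constant $C$, approximating the distance on this family within $n^{-C}$ is NP-hard.*

*(b) On every flag manifold, the geodesic $[e^{tX}]$, $0\le t\le1$, is shortest whenever $X\in\mathfrak m$ and $\|X\|_{\rm op}\le\pi/2$. For pairs of flags promised to be joined by such a geodesic, the distance is computable within $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.*

*(c) If $\pi/2$ is replaced by $\pi/2+\eta$, this promise problem is NP-hard.*

Part (a) covers complete flags, and flags with balanced blocks and any fixed number $d\ge2$ of subspaces.

**Theorem 4 (injectivity radius).** *For $2\le p\le n-2$, the canonical metric has injectivity radius $\sqrt2\,t_*=0.91326\ldots\pi$, where $t_*$ is the first positive root of $1+t\cot t$. For $\beta\ge1$ and $2\le p<n$, the injectivity radius is $\pi\min\{1,\sqrt{2/\beta}\}$.*

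Thus the upper bound of [AM] is sharp for $\beta=\frac12$ and for $1\le\beta\le2$, but not for $\beta>2$.

We do not settle the complexity for $\beta\ge1$ and $n<2p$, or the hardness of constant-factor approximation.

## 2. A hidden convexity

Let $E_\beta(Y)=\int_0^1\|Y'\|_\beta^2\,dt$, so that $d_\beta^2$ is the least energy of a connecting path. For $\Delta$ tangent at $U$, put $A=U^T\Delta$, $H=\Delta-UA$ and
$$X=\Delta U^T-U\Delta^T+2(\beta-1)UAU^T=2\beta UAU^T+HU^T-UH^T.\tag{2}$$
The geodesics are [HML, ZH]
$$\mathrm{Exp}_U(t\Delta)=e^{tX}Ue^{t(1-2\beta)A}.\tag{3}$$
Below, $C$ denotes constants that depend only on $\beta$ and may change from line to line.

**Lemma 5.** *There is a function $F$ on $\{M\in\mathbb R^{p\times p}:\|M\|_{\rm op}\le1\}$ such that $d_\beta(U,V)^2=F(U^TV)$ for all $n\ge2p$. It satisfies*
$$F\le Cp,\qquad |F(M)-F(M')|\le Cp^C\|M-M'\|^{1/2}.$$
*If $\beta\ge1$, then $F$ is convex.*

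*Proof.* For fixed $n$, the matrix $U^TV$ determines $(U,V)$ up to $O(n)$. By (3), a geodesic stays in a subspace of dimension at most $2p$. So a geodesic between $U,V\in \mathrm{St}(n,p)$ in a larger ambient space can be moved into $\mathbb R^n$ by an isometry fixing $U$ and $V$. Hence the distance does not depend on $n\ge2p$.

Write $V=e^\Omega U$ with $\Omega$ skew and $\|\Omega\|_{\rm op}\le\pi$. The path $e^{t\Omega}U$ gives $F\le Cp$. For nearby points, the polar factor of the straight segment is a connecting path. Together these give
$$d_\beta(V,V')\le C\sqrt p\,\|V-V'\|.\tag{4}$$
The Hölder bound follows by taking $U=\binom I0$ and $V=\binom{M}{(I-M^TM)^{1/2}}$, since $\|P^{1/2}-Q^{1/2}\|_{\rm op}\le\|P-Q\|_{\rm op}^{1/2}$ for $P,Q\succeq0$.

Given paths $Y_1,Y_2$ in $\mathrm{St}(2p,p)$, consider the path $Y=\binom{\sqrt\lambda\,Y_1}{\sqrt{1-\lambda}\,Y_2}$ in $\mathrm{St}(4p,p)$. Each of $Y(0)^TY(1)$, $\|Y'\|^2$ and $Y^TY'$ is the convex combination of the corresponding quantities for $Y_1$ and $Y_2$. For $\beta\ge1$ it follows that $E_\beta(Y)\le\lambda E_\beta(Y_1)+(1-\lambda)E_\beta(Y_2)$. ∎

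## 3. Proof of Theorem 2

Let $Y$ be the geodesic (3) and put $W=Ye^{-t(1-2\beta)A}=e^{tX}U$. Since $XU=2\beta UA+H$ and $XH=-UP$, the matrix $W$ satisfies the differential equation in (1), and $W^TW'=2\beta A$.

Let $\hat Y$ be another path on $[0,\tau]$ with the same endpoints. Put $\hat W=\hat Ye^{-t(1-2\beta)A}$ and $\alpha=\hat W^T\hat W'$. Then
$$\begin{aligned}\|\hat Y'\|_\beta^2&=\|\hat W'+(1-2\beta)\hat WA\|^2+(\beta-1)\|\alpha+(1-2\beta)A\|^2\\&=\|\hat W'\|^2-2\beta\langle\hat WA,\hat W'\rangle+(\beta-1)\|\alpha-2\beta A\|^2+\text{const},\end{aligned}$$
where the constant does not depend on $\hat Y$. The quantity $\langle\hat WP,\hat W\rangle=\operatorname{tr}P$ is also constant. Define the quadratic form
$$q(Z)=\int_0^\tau\big(\|Z'\|^2-2\beta\langle ZA,Z'\rangle-\langle ZP,Z\rangle\big)\,dt .$$
Its Euler–Lagrange equation is the equation in (1), so $q(\hat W)-q(W)=q(\hat W-W)$. We obtain the exact identity
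$$\int_0^\tau\|\hat Y'\|_\beta^2-\int_0^\tau\|Y'\|_\beta^2=q(\hat W-W)+(\beta-1)\int_0^\tau\|\alpha-2\beta A\|^2.\tag{5}$$

The form $q$ acts row by row. Its lowest Dirichlet eigenvalue is continuous in $\tau$ and positive for small $\tau$. It can vanish only if $c\Psi(\tau)=0$ for some row vector $c\neq0$. Hence $q$ is positive definite on functions vanishing at both ends when $\tau<\tau_*$, and (5) proves the first claim. Compactness of the manifold now forces $\tau_*<\infty$.

Choose $c\ne0$ with $c\Psi(\tau_*)=0$. Suppose that there is a unit vector $v$ orthogonal to the columns of $U$ and $H$. Replacing $H$ by $H+svc$ changes $P$ only at order $s^2$. The resulting Jacobi field is therefore
$$v\,c\,\Psi(t)\,e^{t(1-2\beta)A},\tag{6}$$
which vanishes at $0$ and at $\tau_*$. So $Y$ is not shortest beyond $\tau_*$. Such a $v$ always exists in $\mathbb R^{n+1}$. If $n\ge2p$, Lemma 5 shows that $Y$ is then not shortest in $\mathrm{St}(n,p)$ either.

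Finally, $(I-UU^T)W=H\Psi$, because both sides solve the same initial value problem. At a cut point this matrix has rank less than $p$, so the column spaces of $U$ and $Y(\tau_*)$ meet nontrivially. ∎

## 4. Proof of Theorem 1(a)

We optimize over the Gram matrix of a polynomial path, as in semidefinite relaxations such as [GW]. Lemma 5 makes the relaxation exact up to the discretization error.

**The convex program.** Put $M=U^TV$. For a rational tolerance $\delta$, let $N=\lceil C(p+\log(1/\delta))\rceil$. Consider $Z(t)=\sum_{j=0}^NZ_jt^j$, where the $Z_j$ have $p$ columns and any number of rows. Its Gram matrix $G=(Z_i^TZ_j)_{i,j=0}^N$ ranges over all positive semidefinite matrices of order $p(N+1)$. Define
$$\Phi(G)=\int_0^1\!\big(\|Z'\|^2+(\beta-1)\|Z^TZ'\|^2\big)+\frac1\delta\Big(\int_0^1\!\|Z^TZ-I\|^2+\|Z(0)^TZ(1)-M\|^2\Big).$$
Since $\beta\ge1$, this is a convex quadratic function of $G$ with rational coefficients.

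By (3) and $F\le Cp$, the $j$th Taylor coefficient of a shortest geodesic has norm at most $\sqrt p\,(C\sqrt p)^j/j!$. Truncating at degree $N$ gives a matrix $G$ with $\operatorname{tr}G\le2^{Cp}$ and $\Phi(G)\le F(M)+\delta$.

Minimize $\Phi$ over $\{G\succeq0:\operatorname{tr}G\le2^{Cp}\}$, a convex body with explicit inner and outer balls. The ellipsoid method [GLS] returns a rational feasible $G$ with
$$\Phi(G)\le F(M)+2\delta\tag{7}$$
in time polynomial in the input length and $\log(1/\delta)$. Let $Z$ be a polynomial path with $p(N+1)$ rows and this Gram matrix.

Call a quantity *bounded* if its norm is at most $(2^pN)^C$, and *small* if its norm is at most $(2^pN)^C\delta^{1/C}$. If $\log(1/\delta)$ is a large multiple of $p+\log(1/\varepsilon)$, all small quantities below are less than $\varepsilon$.

We use two elementary facts about functions on $[0,1]$. A function that is small in $L^2$ and has bounded derivative is uniformly small. A uniformly small function with bounded second derivative has small first derivative.

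**The path is almost shortest.** The trace bound shows that $Z$ is bounded in $C^2$. By (7), the matrix $Z(0)^TZ(1)-M$ is small, and $Z^TZ-I$ is small in $L^2$, hence in $C^1$. Thus $Y=Z(Z^TZ)^{-1/2}$ is a path of frames, bounded in $C^2$, and $Y-Z$ is small in $C^1$. With $\tilde M=Y(0)^TY(1)$, Lemma 5 gives
$$F(\tilde M)\le E_\beta(Y)\le F(M)+\text{small}\le F(\tilde M)+\text{small}.\tag{8}$$

**The path is close to a geodesic.** Define $A(t)$ and $X(t)$ from $(Y(t),Y'(t))$ as in (2). Then
$$Y'=X(t)Y+(1-2\beta)YA(t).\tag{9}$$
For skew matrix functions $\xi,\zeta$ vanishing at $0$ and $1$, invariance of the metric gives
$$\frac{d}{ds}\Big|_{s=0}E_\beta(e^{s\xi}Ye^{s\zeta})=\int_0^1\big(\langle X,\xi'\rangle+2\beta\langle A,\zeta'\rangle\big).$$
Take $\xi'=\bar X-X$ and $\zeta'=\bar A-A$, where bars denote means over $[0,1]$. The derivative is $-w$, where
$$w=\int_0^1\big(\|X-\bar X\|^2+2\beta\|A-\bar A\|^2\big).$$
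The second derivative in $s$ is bounded. So (8) gives $sw\le\text{small}+s^2\cdot\text{bounded}$ for all $0\le s\le1$, and hence $w$ is small.

Since $X'$ and $A'$ are bounded, $X(t)-X(0)$ and $A(t)-A(0)$ are uniformly small. By (9), the derivative of $e^{-tX(0)}Y(t)e^{-t(1-2\beta)A(0)}$ is small. Therefore $Y(t)-\mathrm{Exp}_{Y(0)}(tY'(0))$ is small in $C^1$.

**Recovering the velocity.** The Gram matrix of $(Y(0),Y'(0))$ agrees with the leading $2p\times2p$ block of $G$ up to a small error. Let $\hat A$ be the skew part of the block $G_{01}$. Let $\hat P$ be the positive semidefinite part of $G_{11}-\hat A^T\hat A$. Choose $U_\perp\in\mathrm{St}(n,p)$ orthogonal to $U$, and set
$$\Delta_0=U\hat A+U_\perp\hat P^{1/2},\qquad V_0=\mathrm{Exp}_U\Delta_0 .$$
Up to a small error, $(U,\Delta_0)$ is congruent to $(Y(0),Y'(0))$. Hence $U^TV_0-M$ and $\|\Delta_0\|_\beta^2-F(M)$ are small.

The Gram matrices of $(I-UU^T)V_0$ and $(I-UU^T)V$ therefore differ by a small amount. By polar decomposition, some $R\in O(n)$ with $RU=U$ makes $RV_0-V$ small. Such an $R$ is found by solving an orthogonal Procrustes problem. Output $\Delta=R\Delta_0$.

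These last steps use only a matrix exponential and approximate spectral and singular value decompositions, to polynomially many bits. A final rational projection makes the output exactly tangent at $U$. ∎

## 5. NP-hardness

We perturb a pair of points whose shortest geodesics are indexed by complex structures. Choosing the best complex structure after the perturbation will encode Max-Cut.

In Sections 5 and 6, $O(x)$ means a quantity of norm at most $Ck^C|x|$. The parameters $\varepsilon$ and $\delta$ are at most a sufficiently small inverse polynomial in $k$. All expansions come from norm-convergent matrix power series, so their remainders have bounds of this form.

Let $p=2k$, $n=2p$ and $U=\binom{I_p}{0}$. For $\sigma\in\{\pm1\}^k$ put $\Sigma=\operatorname{diag}\sigma$, and define
$$\Gamma=\begin{pmatrix}I_k&0\\0&-I_k\end{pmatrix},\qquad J_\sigma=\begin{pmatrix}0&-\Sigma\\ \Sigma&0\end{pmatrix},\qquad S=\operatorname{diag}(1,\dots,k,1,\dots,k).$$
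Write $J_0$ for $J_\sigma$ with $\Sigma=I$. We treat two cases together.

- **Stiefel case:** $0<\beta<1$, $\theta=\pi$, $\mathcal H=\{I\}$ and $\mathfrak a=\mathfrak{so}(p)$.
- **Flag case:** $\beta=\frac12$, $\theta=\frac\pi2$, $\mathcal H=O(k)\times O(k)$ and $\mathfrak a=\{\Omega\in\mathfrak{so}(p):\Gamma\Omega=-\Omega\Gamma\}$.

Put $D(V)=\min_{h\in\mathcal H}d_\beta(U,Vh)^2$. In the flag case this is the squared distance on the flag manifold of type $(k,k,2k)$.

Let $\mathcal J=\{J\in\mathfrak a:J^2=-I\}$, and let $\Pi$ be the orthogonal projection onto $\mathfrak a$. Given $J\in\mathcal J$, write $B_\pm=\frac12(B\mp JBJ)$ for the parts of a matrix $B$ that commute and anticommute with $J$. This is an orthogonal decomposition. Finally, set
$$\mu=\beta\theta\in(0,\pi),\qquad r(t)=\frac{\sin\mu t}{\sin\mu},$$
$$c=\int_0^1r^2r'^2,\qquad\kappa=\mu^2\Big(\int_0^1r^4-\beta\Big(\int_0^1r^2\Big)^2\Big).$$
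By Cauchy–Schwarz, $\kappa>0$.

### 5.1 Expansion of the distance

For a $p\times p$ matrix $Z$ with $\|Z\|_{\rm op}<1$, let $s(Z)=\binom{(I-Z^TZ)^{1/2}}{Z}$.

**Proposition 6.** *Let $L\in\mathfrak a$ with $L=O(1)$, and let $V=s(\sqrt\varepsilon\,S^{1/2})\,e^{\varepsilon^2L}e^{\theta J_0}$. Then*
$$\begin{aligned}D(V)={}&\beta p\theta^2+\varepsilon\,\mu\cot\mu\operatorname{tr}S+\varepsilon^2(c-\kappa)\|S\|^2\\&+\varepsilon^2\min_{J\in\mathcal J}\Big(\frac\kappa4\|[S,J]\|^2-2\mu\langle J,L\rangle\Big)+O(\varepsilon^3).\end{aligned}$$

*Proof.* **Step 1: distance in the fibre.** Give $O(p)$ the Frobenius metric. For skew $\Lambda$ near $0$, we claim that
$$\min_{h\in\mathcal H}\operatorname{dist}(I,e^\Lambda e^{\theta J_0}h)^2=\min_{J\in\mathcal J}\|\theta J-\Omega\|^2.\tag{10}$$
Here $\Omega=\Pi\Lambda+\nu(\Lambda)+O(\|\Lambda\|^3)$ lies in $\mathfrak a$, and $\nu$ is a quadratic map that vanishes on $\mathfrak a$.

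In the Stiefel case take $\Omega=\Lambda$. In the flag case take $\Omega=\frac12\log(e^\Lambda\Gamma e^{-\Lambda}\Gamma)$. Then $\Omega\in\mathfrak a$, $e^\Lambda\in e^\Omega\mathcal H$ and $\nu(\Lambda)=-\frac14[\Lambda,\Gamma\Lambda\Gamma]$.

In both cases the left side of (10) equals $\sum_{i=1}^p(\theta-\lambda_i)^2$, where the $\lambda_i$ are the singular values of $\Omega$. In the Stiefel case, this is read from the eigenvalues of $-e^\Omega$. In the flag case, it is read from the principal angles between $\mathbb R^k\oplus0$ and $e^\Omega(0\oplus\mathbb R^k)$. The real Schur form, respectively the singular value decomposition, gives $\max_{J\in\mathcal J}\langle J,\Omega\rangle=\sum\lambda_i$. This proves (10).

**Step 2: eliminating the fibre variable.** Consider paths $Y=s(Z)R$ from $U$ to $Vh$, where $R(t)\in O(p)$, $Z(0)=0$ and $Z(1)=\sqrt\varepsilon S^{1/2}$. With the skew matrix $\omega=s(Z)^Ts(Z)'$,
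$$\|Y'\|_\beta^2=\|s(Z)'\|^2-\|\omega\|^2+\beta\|\omega+R'R^T\|^2 .$$
Let $g'=g\omega$ and $g(0)=I$. The last term is $\beta\|(gR)'\|^2$. As $R$ varies, $gR$ is an arbitrary path from $I$ to $g(1)e^{\varepsilon^2L}e^{\theta J_0}h$. So if $Z$ has small energy, minimizing $E_\beta(Y)$ over $R$ and $h$ gives $\min_J\mathcal E(Z,J)$, where
$$\mathcal E(Z,J)=\int_0^1\big(\|s(Z)'\|^2-\|\omega\|^2\big)+\beta p\theta^2-2\mu\langle J,\Omega\rangle+\beta\|\Omega\|^2$$
and $\Omega$ corresponds to $\Lambda=\log(g(1)e^{\varepsilon^2L})$ as in Step 1.

**Step 3: expansion.** Suppose that $Z=\sqrt\varepsilon z$ with $\|z'\|_{L^2}=O(1)$. Put $T=z^Tz$ and $a=\frac12(z^Tz'-z'^Tz)$. With errors measured in $L^2$ and $L^1$ respectively,
$$\omega=\varepsilon a+\tfrac{\varepsilon^2}8[T,T']+O(\varepsilon^3),\qquad \|s(Z)'\|^2=\varepsilon\|z'\|^2+\tfrac{\varepsilon^2}4\|T'\|^2+O(\varepsilon^3).$$
The Magnus expansion gives $\Lambda=\varepsilon\Lambda_1+\varepsilon^2\Lambda_2+O(\varepsilon^3)$, where
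$$\Lambda_1=\int_0^1a,\qquad\Lambda_2=L+\frac18\int_0^1[T,T']+\frac12\iint_{t_1<t_2}[a(t_1),a(t_2)].$$
Consequently
$$\mathcal E(Z,J)=\beta p\theta^2+\varepsilon \mathcal Q_J(z)+\varepsilon^2\mathcal R_J(z)+O(\varepsilon^3),\tag{11}$$
with
$$\begin{aligned}\mathcal Q_J(z)&=\int_0^1\big(\|z'\|^2-2\mu\langle zJ,z'\rangle\big),\\ \mathcal R_J(z)&=\int_0^1\big(\tfrac14\|T'\|^2-\|a\|^2\big)-2\mu\langle J,\Lambda_2+\nu(\Lambda_1)\rangle+\beta\|\Pi\Lambda_1\|^2.\end{aligned}$$

The Euler–Lagrange equation of $\mathcal Q_J$ is $z''=2\mu z'J$. Its solution with our endpoints is
$$z_J(t)=r(t)\,S^{1/2}e^{\mu(t-1)J}.$$
For a closed curve $w$, Fourier series give $|\int\langle wJ,w'\rangle|\le\frac1{2\pi}\int\|w'\|^2$. Hence
$$\mathcal Q_J(z)\ge \mathcal Q_J(z_J)+(1-\mu/\pi)\,x^2,\qquad x=\|z'-z_J'\|_{L^2}.\tag{12}$$
Also $\mathcal R_J(z)-\mathcal R_J(z_J)=O(x)$, since $\mathcal R_J$ is a polynomial functional. As $\mu<\pi$, completing the square in $x$ gives
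$$\mathcal E(\sqrt\varepsilon z,J)\ge\mathcal E(\sqrt\varepsilon z_J,J)-O(\varepsilon^3).\tag{13}$$

**Step 4: Step 3 applies to every global minimizer.** Let $Y$ attain $D(V)$. By (11), $E_\beta(Y)\le\beta p\theta^2+O(\varepsilon)$. Put $b=\pi/\theta$, so that $b>\beta$. We claim that
$$E_b(Y)\ge bp\theta^2-O(\sqrt\varepsilon).$$
In the Stiefel case $b=1$, and $Y$ joins two points of a sphere of radius $\sqrt p$ that are antipodal up to $O(\sqrt\varepsilon)$. In the flag case $b=2$, the same statement holds for $Y\Gamma Y^T$, and $\|(Y\Gamma Y^T)'\|^2\le2\|Y'\|_b^2$. The claim follows in both cases.

Now $E_\beta=\frac\beta bE_b+(1-\frac\beta b)E_0$, where $E_0(Y)=\frac12\int\|(YY^T)'\|^2$. Hence $E_0(Y)=O(\sqrt\varepsilon)$, and $YY^T$ stays within $O(\varepsilon^{1/4})$ of $UU^T$. Polar decomposition of the top block of $Y$ therefore gives $Y=s(Z)R$ with $Z$ uniformly near $0$. Moreover $\rho=\int\|Z'\|^2$ satisfies $\varepsilon\le\rho\le2E_0(Y)=O(\sqrt\varepsilon)$.

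Apply the first-order part of (11) at scale $\rho$, and then (12). For the optimal $J$,
$$O(\varepsilon)\ge E_\beta(Y)-\beta p\theta^2=\mathcal Q_J(Z)+O(\rho^2)\ge\tfrac12(1-\mu/\pi)\rho-O(\varepsilon)-O(\sqrt\varepsilon)\rho .$$
Thus $\rho=O(\varepsilon)$, as required. By (11) and (13),
$$D(V)=\beta p\theta^2+\min_J\big(\varepsilon \mathcal Q_J(z_J)+\varepsilon^2\mathcal R_J(z_J)\big)+O(\varepsilon^3).$$

**Step 5: evaluation.** First,
$$\mathcal Q_J(z_J)=\operatorname{tr}S\int_0^1(r'^2-\mu^2r^2)=\mu\cot\mu\operatorname{tr}S.$$
Along $z_J$ we have
$$T=r^2\big(S_++S_-e^{2\mu(t-1)J}\big),\qquad T'=\frac{2r'}rT+\mu[T,J],\qquad a=\mu r^2S_+J.$$
It follows that
$$\tfrac14\|T'\|^2=r^2r'^2\|S\|^2+\mu^2r^4\|S_-\|^2,\qquad \langle J,[T,T']\rangle=\mu\|[T,J]\|^2=4\mu r^4\|S_-\|^2 .$$
So the two terms of $\mathcal R_J$ containing $\|S_-\|^2$ cancel. The matrices $a(t)$ commute with each other. They lie in $\mathfrak a$, because in the flag case $S_+$ commutes with $\Gamma$. Thus the double integral and $\nu(\Lambda_1)$ vanish, and $\Pi\Lambda_1=\Lambda_1$. We are left with
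$$\mathcal R_J(z_J)=c\|S\|^2-\kappa\|S_+\|^2-2\mu\langle J,L\rangle .$$
Substituting $\|S_+\|^2=\|S\|^2-\frac14\|[S,J]\|^2$ completes the proof. ∎

### 5.2 Encoding Max-Cut

Take a simple graph on $\{1,\dots,k\}$. Let $u(\sigma)$ be the number of edges $ij$ with $\sigma_i=\sigma_j$. Computing $u_*=\min_\sigma u(\sigma)$ is NP-hard [GJS]. Let $G$ be the skew matrix with $G_{ij}=1=-G_{ji}$ for edges $i<j$, and zeros elsewhere. Put
$$K=\begin{pmatrix}0&G^T\\G&0\end{pmatrix}.$$

**Lemma 7.** $\displaystyle\min_{J\in\mathcal J}\|[S,J]-\delta K\|^2=4\delta^2u_*+O(\delta^3)$.

*Proof.* With respect to $J_\sigma$, the lower left block of $K_+$ is $\frac12(G+\Sigma G\Sigma)$. So $\|K_+\|^2=4u(\sigma)$.

Let $J$ be a minimizer. Comparison with $J_0$, which commutes with $S$, gives $[S,J]=O(\delta)$. Thus $J_{ij}=O(\delta)$ whenever $S_{ii}\ne S_{jj}$. Since $J$ is skew and orthogonal, $J=J_\sigma+O(\delta)$ for some $\sigma$. The matrix $[S,J]$ anticommutes with $J$, so the minimum is at least
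$$\delta^2\|\tfrac12(K-JKJ)\|^2=4\delta^2u(\sigma)+O(\delta^3).$$

Conversely, fix $\sigma$ and form $K_\pm$ with respect to $J_\sigma$. The entries of $K_-$ vanish wherever $S_{ii}=S_{jj}$. Define $B_{ij}=0$ at those positions, and $B_{ij}=(K_-)_{ij}/(S_{ii}-S_{jj})$ elsewhere. Then $B$ is skew and $[S,B]=K_-$. Like $K_-$, the matrix $B$ anticommutes with $\Gamma$ and $J_\sigma$, because both commute with $S$. Hence
$$J=J_\sigma e^{-\delta J_\sigma B}=J_\sigma+\delta B+O(\delta^2)$$
lies in $\mathcal J$, and $[S,J]-\delta K=-\delta K_++O(\delta^2)$. ∎

**Proof of Theorem 1(b).** In Proposition 6 take $\varepsilon=\delta^3$ and $L=\frac{\kappa\delta}{4\mu}[S,K]\in\mathfrak a$. Since $\langle J,[S,K]\rangle=\langle[S,J],K\rangle$, the expression minimized there equals
$$\tfrac\kappa4\big(\|[S,J]-\delta K\|^2-\delta^2\|K\|^2\big).$$
Lemma 7 gives
$$D(V)=D_0+\kappa\delta^8u_*+O(\delta^9),\tag{14}$$
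where
$$D_0=\beta p\theta^2+\delta^3\mu\cot\mu\operatorname{tr}S+\delta^6(c-\kappa)\|S\|^2-\tfrac\kappa4\delta^8\|K\|^2$$
is computable to any required accuracy in polynomial time.

It remains to make the input rational. We have $V=RUe^{\theta J_0}$, where $e^{\theta J_0}$ is an integer matrix and $R\in SO(n)$ is an explicit matrix near $I$. Round the skew Cayley transform of $R$ to a rational skew matrix. This gives a rational frame within $\delta^9$ of $V$, and by (4) it still satisfies (14).

Choose $\delta$ to be an inverse polynomial in $k$ for which the error in (14) is below $\kappa\delta^8/4$. Since $D(V)\le Cp$, an approximation of $\sqrt{D(V)}$ within a suitable $n^{-C}$ determines the integer $u_*$. This proves Theorem 1(b). It also proves the same statement for flags of type $(k,k,2k)$. ∎

## 6. Proof of Theorem 3

Write $\operatorname{sym}W=\frac12(W+W^T)$. For $W\in SO(n)$, let $\ell(W)=\operatorname{tr}\arccos^2(\operatorname{sym}W)$. This is the squared geodesic distance from $I$ to $W$ in the Frobenius metric. The flag distance is given by
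$$d([I],[Q])^2=\tfrac12\min\{\ell(Qh):h\in\mathcal H_m,\ \det Qh=1\}.\tag{15}$$

### Complete flags and part (c)

Let $n=2k$, and let $G$ be as in Section 5.2. Put $B=\operatorname{diag}(G,G)$ and
$$Q=(I+\tfrac\delta2B)(I-\tfrac\delta2B)^{-1}J_0 .$$
Here $h$ ranges over diagonal sign matrices. On each coordinate plane $(i,i+k)$, the matrix $J_0h$ is a quarter turn or a reflection. These contribute $\pi^2/2$ and $\pi^2$ respectively to $\ell(J_0h)$. The triangle inequality gives $\ell(Qh)=\ell(J_0h)+O(\delta)$. So an optimal $h$ has $J_0h=J_\sigma$ for some $\sigma$.

For any such $h$, the matrix $W=Qh$ has trace zero and
$$\operatorname{sym}W=\delta B_+J_\sigma+O(\delta^2),\qquad\|B_+\|^2=4u(\sigma).$$
Using $\arccos^2x=\pi^2/4-\pi x+x^2+O(x^3)$, we obtain
$$d([I],[Q])^2=k\pi^2/4+2\delta^2u_*+O(\delta^3).$$
This proves NP-hardness for complete flags.

The optimal $W$ has all rotation angles equal to $\pi/2+O(\delta)$. Its principal logarithm generates a shortest path from $I$ to $Q\mathcal H_m$, so it lies in $\mathfrak m$. This proves (c).

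### Part (a)

**Lemma 8.** *Append a coordinate vector $v$, either to an existing block or as a new block, and replace $Q$ by $Q\oplus1$. Then the distance (15) is unchanged.*

*Proof.* The distance clearly does not increase. Merging blocks cannot increase distances. So for the reverse inequality we may assume that $v$ joins the first block.

Let $\mathbb E\subset\mathbb R^n$ be the sum of the other blocks. Every competitor $(Q\oplus1)h$ lies in
$$\mathcal W=\{W\in SO(n+1):W\mathbb E\subset\mathbb R^n\}.$$
It suffices to find, for each $W\in\mathcal W$, some $\tilde W\in SO(n)$ that agrees with $W$ on $\mathbb E$ and has $\ell(\tilde W)\le\ell(W)$.

The map $W\mapsto W^Tv$ makes $\mathcal W$ an $SO(n)$-bundle over a sphere of positive dimension. Thus $\mathcal W$ is a connected analytic manifold containing $I$, and $\det(I+W)\ne0$ on a dense subset. By compactness of $SO(n)$, it is enough to treat that subset.

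Let $\Omega=(W-I)(W+I)^{-1}$, a skew matrix. Let $\tilde\Omega$ be its compression to $\mathbb R^n$, and put $\tilde W=(I-\tilde\Omega)^{-1}(I+\tilde\Omega)$. If $x\in \mathbb E$ and $y=Wx$, then $y-x=\Omega(x+y)$. Since $x,y\in\mathbb R^n$, also $y-x=\tilde\Omega(x+y)$, and so $\tilde Wx=y$.

Finally, $\ell(W)=\sum_j(2\arctan \lambda_j)^2$, where the $\lambda_j$ are the singular values of $\Omega$. Compression does not increase singular values. ∎

Given a graph on $k$ vertices, choose $n$ polynomial in $k$ with $n^{\eta/2}\ge2k$. Since $e(m(n))\ge n^\eta$, the type $m(n)$ has either three blocks of size at least $2k$, or at least $2k$ blocks. Permuting blocks is an isometry. So Lemma 8 embeds in this flag manifold, with the same distance, either the hard instance of type $(k,k,2k)$ or the hard complete flag instance. This proves (a).

### Part (b)

The function $\arccos^2$ is convex on $[-1,1]$, since its derivative at $\cos t$ is $-2t/\sin t$. Let $f$ agree with it on $[0,1]$ and continue along its tangent lines outside that interval. Then $f$ is convex, Lipschitz and $C^1$, and $f\le\arccos^2$ on $[-1,1]$.

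Let $X\in\mathfrak m$ with $\|X\|_{\rm op}\le\pi/2$, and put $\Theta=(-X^2)^{1/2}$. On block diagonal matrices $h$ with $\|h\|_{\rm op}\le1$, the function
$$\varphi(h)=\operatorname{tr}f(\operatorname{sym}(e^Xh))$$
is convex, and $\varphi(I)=\|X\|^2$. We have $\operatorname{sym}e^X=\cos\Theta$ and $\frac{\Theta}{\sin\Theta}e^X=\Theta\cot\Theta+X$. So the tangent inequality at $I$ reads
$$\varphi(h)-\varphi(I)\ge2\operatorname{tr}\big((\Theta\cot\Theta+X)(I-h)\big)=2\operatorname{tr}\big(\Theta\cot\Theta\,(I-\operatorname{sym}h)\big)\ge0.$$
The equality holds because $X$ has zero diagonal blocks. The last inequality holds because both factors are positive semidefinite. By (15), the geodesic is shortest.

Moreover, if $[Q]=[e^X]$, then $2d([I],[Q])^2$ is the minimum of $\operatorname{tr}f(\operatorname{sym}(Qh))$ over block diagonal contractions $h$. This is a Lipschitz convex minimization over a product of norm balls, and the ellipsoid method solves it in the stated time. ∎

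## 7. Proof of Theorem 4

**The case $\beta\ge1$.** Use the notation of Section 3, with $\tau=\tau_*$ and $z=c\Psi$. Then $q(z)=0$. Wirtinger's inequality applied to $ze^{-\beta tA}$ gives
$$\begin{aligned}0&=\int_0^{\tau_*}\big(\|z'-\beta zA\|^2-\beta^2\|zA\|^2-\langle zP,z\rangle\big)\\&\ge\Big(\frac{\pi^2}{\tau_*^2}-\beta^2\|A\|_{\rm op}^2-\|H\|^2\Big)\int_0^{\tau_*}\|z\|^2.\end{aligned}$$
Since $A$ is skew, $\|A\|_{\rm op}^2\le\frac12\|A\|^2$. Hence $\pi^2/\tau_*^2\le\max\{1,\beta/2\}\|\Delta\|_\beta^2$, and Theorem 2 gives the lower bound.

Rotating one column of $U$ towards a direction orthogonal to $U$ gives a closed geodesic of length $2\pi$. So the radius is at most $\pi$. Next take $H=0$, and let $A$ generate a rotation of one plane at unit angular speed. Then $\Psi'=e^{2\beta tA}$ and $\tau_*=\pi/\beta$. The Jacobi field (6) exists because $n>p$. It gives a conjugate point at length $\sqrt{2\beta}\,\pi/\beta=\pi\sqrt{2/\beta}$.

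**The canonical metric.** We use three known facts.

1. The injectivity radius is the minimum of the conjugate radius and half the length of a shortest geodesic loop (Klingenberg; see [AM]).
2. The shortest geodesic loops have length $2\pi$ [R, AM].
3. There is a conjugate point at length $\sqrt2\,t_*<\pi$ [AM, SZ].

It remains to exclude conjugate points at length $\sqrt2\,t$ for $0<t<t_*$. A geodesic of that length is generated by
$$X=\begin{pmatrix}A&-B^T\\B&0\end{pmatrix},\qquad\|X\|=2t.$$
On $\mathfrak{so}(n)$, the norm of $\operatorname{ad}_X$ is at most the sum of the two largest rotation speeds of $X$. This is at most $\|X\|=2t<2\pi$. So $(1-e^{-\operatorname{ad}_X})/\operatorname{ad}_X$, the left-translated differential of the matrix exponential, is invertible.

At a conjugate point this operator maps some $\xi$ with zero lower right block to a nonzero skew matrix $K=\operatorname{diag}(0,K_2)$. Since $\xi\perp K$, taking the symmetric part of the inverse operator gives
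$$0=\langle K,\psi(-\operatorname{ad}_X^2)K\rangle,\qquad\psi(y)=\frac{\sqrt y}2\cot\frac{\sqrt y}2=1-\sum_{j\ge1}\frac{2y}{4\pi^2j^2-y}.\tag{16}$$
The series shows that $\psi$ is concave on $[0,4t^2]$. It therefore lies above its chord:
$$\psi(y)\ge1-(1-t\cot t)\frac y{4t^2}.$$
Because $K_2$ is skew and $\|B\|^2\le\frac12\|X\|^2=2t^2$,
$$\langle K,-\operatorname{ad}_X^2K\rangle=\|[X,K]\|^2=2\|K_2B\|^2\le\|K\|^2\|B\|^2\le2t^2\|K\|^2 .$$
So the inner product in (16) is at least $\frac12(1+t\cot t)\|K\|^2$. This is positive for $t<t_*$, a contradiction. ∎
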